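\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IZ{{\mathbb Z}}
\def\IH{{\mathbb H}}
\def\cI{{\mathcal I}}
\def\cV{{\mathcal V}}
\def\be{{\mathbf e}}
\def\capa{{\rm cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf THE PHASE TRANSITION OF THE VACANT SET OF RANDOM INTERLACEMENTS BY FIRST AND SECOND MOMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sznitman proved that the critical level $u_*$ for percolation of the vacant set of random interlacements on $\IZ^d$ is finite when $d\ge3$ and positive when $d\ge7$. We derive both facts directly from the formula for the probability that a finite set is vacant. Finiteness follows from a union bound over the points where a path leaves, for the last time, successive balls of radii $1,4,1,16,1,4,1,64,\dots$ Positivity, for $d\ge6$, follows from the second moment of a weighted count of oriented paths. Neither argument uses a renormalization scheme, planar duality, or the trajectories of the interlacement. As a complement we recover the known positivity of $u_*$ for all $d\ge3$.
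\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note gives a short proof that the vacant set of random interlacements has a non-degenerate percolation threshold. The model and the theorem are due to Sznitman \cite{Sz10}.

The interlacement at level $u\ge0$ is a random subset $\cI^u$ of $\IZ^d$, $d\ge3$, which increases with $u$. Its trace on a finite set $K$ is that of a Poisson number of independent simple random walks. This number has mean $u\,\capa(K)$, where $\capa$ denotes capacity, and the walks start from the normalized equilibrium measure of $K$. Hence the {\it vacant set} $\cV^u=\IZ^d\setminus\cI^u$ satisfies
\begin{equation}\label{law}
\IP[K\subseteq\cV^u]=e^{-u\,\capa(K)},\quad\mbox{for finite }K\subset\IZ^d.
\end{equation}
This identity determines the law of $\cV^u$ and may serve as its definition. Let $\eta(u)$ be the probability that the origin lies in an infinite nearest neighbor component of $\cV^u$. It is non-increasing in $u$, and one sets $u_*=\inf\{u\ge0:\eta(u)=0\}$. We prove in Theorem \ref{thm:large} that
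\begin{equation}\label{finite}
u_*<\infty,\quad\mbox{for }d\ge3,
\end{equation}
and in Theorem \ref{thm:small} that
\begin{equation}\label{positive}
u_*>0,\quad\mbox{for }d\ge6.
\end{equation}
Moreover, almost surely, $\cV^u$ has an infinite component if $u<u_*$ and has none if $u>u_*$. These are the main results of \cite{Sz10} (Theorems 3.5 and 4.3 there), where (\ref{positive}) is stated for $d\ge7$. From \cite{Sz10} we take only the model.

The original proofs rest on multiscale renormalization, combined with sprinkling in the case of (\ref{finite}). Sidoravicius and Sznitman \cite{SS} then extended (\ref{positive}) to all $d\ge3$. The simplest earlier proof we know is that of R\'ath \cite{Ra}, which also covers all $d\ge3$. Following \cite{Sz12}, it embeds dyadic trees in a hierarchy of renormalized lattices. It counts the embeddings, attaches one to each crossing of an annulus by induction on the depth, and shows that the leaves are spread out. A union bound then gives $u_*<\infty$. For $u_*>0$ it combines the trees with planar duality and a large deviation bound on the number of planar frames visited by the walks.

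Our proof of (\ref{finite}) keeps R\'ath's idea of a union bound over an exponentially large family of $m$-point sets with capacity of order $m$. What changes is the way these sets are found. Let $r_k$ be the square of the largest power of two dividing $k$. Given a path starting at $x_1$, we apply a single rule:
\begin{equation}\label{rule}
\mbox{$x_{k+1}$ is the last point of the path within distance $r_k$ of $x_k$.}
\end{equation}
Since $\log r_k$ is bounded on average, only exponentially many sequences can arise. Since the path never returns to a ball after its last exit, $|x_i-x_j|\ge(i-j)^2/8$, and this makes the capacity linear. The selected set is still sparse on all scales, but the trees, the renormalized lattices and the crossing events are no longer needed.

The proof of (\ref{positive}) involves no scales at all. We count the vacant oriented paths from the origin, weighting each by the inverse of its probability. By (\ref{law}), the second moment of this count is at most an exponential moment of the Green function summed along two independent oriented walks, and this moment is finite for small $u$. For Bernoulli percolation this method is due to Kesten, see Cox and Durrett \cite{CD}. A weighted version was recently applied to void percolation by Charbonneau and Michelen \cite{CM}. The exponential moment is bounded by the argument of Khas'minskii \cite{Kh}. We are not aware of an earlier use of this method, or of the rule (\ref{rule}), for interlacements.

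Section 1 contains two elementary inequalities for the capacity and the zero-one law. Section 2 proves (\ref{finite}) and Section 3 proves (\ref{positive}), which completes the proof of Sznitman's theorem. Section 4 is a complement. It shows that (\ref{rule}) also replaces the trees in R\'ath's proof that $u_*>0$ for all $d\ge3$.

Constants $c,c_0,c_1,\dots$ are positive and finite, and depend only on $d$. The value of $c$ may differ between occurrences, while numbered constants keep their value.

\section{Capacity and a zero-one law}

We first fix notation and record the potential theory that we need.

We write $|x|$ for the $\ell^\infty$-norm of a point, $|K|$ for the cardinality of a set, and $\be_1,\dots,\be_d$ for the canonical basis. A $*$-path is a sequence of lattice points whose successive differences have norm one. In particular, nearest neighbor paths are $*$-paths. Under $P_x$, $(X_n)_{n\ge0}$ is simple random walk started at $x$, and
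\[
H_K=\inf\{n\ge0:X_n\in K\},\qquad \widetilde H_K=\inf\{n\ge1:X_n\in K\}.
\]
The Green function $g(x,y)=\sum_{n\ge0}P_x[X_n=y]$ is symmetric, and by Theorem 1.5.4 of \cite{La},
\begin{equation}\label{green}
c\,(1+|x-y|)^{2-d}\le g(x,y)\le c_0\,(1+|x-y|)^{2-d}.
\end{equation}
For finite $K$, the equilibrium measure is $e_K(x)=1\{x\in K\}\,P_x[\widetilde H_K=\infty]$, and $\capa(K)$ is its total mass. Decomposing according to the last visit to $K$ gives
\begin{equation}\label{last}
P_x[H_K<\infty]=\sum_{y\in K}g(x,y)\,e_K(y).
\end{equation}

The next lemma is standard. For (\ref{union}), compare (1.33) of \cite{Sz11}.

\begin{lemma}\label{lem:cap}
For finite non-empty sets $K,A,B\subset\IZ^d$,
\begin{gather}
\min_{y\in K}\sum_{x\in K}g(x,y)\le\frac{|K|}{\capa(K)}\le\max_{y\in K}\sum_{x\in K}g(x,y),\label{capbound}\\
0\le\capa(A)+\capa(B)-\capa(A\cup B)\le2\sum_{x\in A,\,y\in B}g(x,y).\label{union}
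\end{gather}
\end{lemma}

\begin{proof}
Summing (\ref{last}) over $x\in K$ gives $|K|=\sum_{y\in K}e_K(y)\sum_{x\in K}g(x,y)$, whence (\ref{capbound}). The lower bound in (\ref{union}) holds because $e_{A\cup B}\le e_A+e_B$. For the upper bound, a walk that does not return to $A$ either avoids $B$ as well or visits $B$. Thus for $x\in A$,
\[
e_A(x)\le1\{x\notin B\}\,e_{A\cup B}(x)+P_x[H_B<\infty],
\]
and the last term is at most $\sum_{y\in B}g(x,y)$. Sum over $x\in A$, and add the same inequality with $A$ and $B$ exchanged.
\end{proof}

Let ${\rm Perc}(u)$ be the event that $\cV^u$ has an infinite component.

\begin{corollary}\label{cor:01}
$\IP[{\rm Perc}(u)]$ equals $0$ if $\eta(u)=0$, and equals $1$ if $\eta(u)>0$.
\end{corollary}

\begin{proof}
By (\ref{law}) the law of $\cV^u$ is translation invariant, so the first claim follows from a union bound over sites. By (\ref{law}), (\ref{union}) and (\ref{green}), for finite $A$ and $B$,
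\[
\IP[A\subseteq\cV^u,\;B+x\subseteq\cV^u]\longrightarrow\IP[A\subseteq\cV^u]\;\IP[B\subseteq\cV^u],\quad\mbox{as }|x|\to\infty.
\]
The indicators of the events $\{A\subseteq\cV^u\}$ span the functions that depend on finitely many sites. The law of $\cV^u$ is therefore mixing, and the invariant event ${\rm Perc}(u)$ has probability $0$ or $1$. This probability is at least $\eta(u)$.
\end{proof}

\section{No percolation at large $u$}

Here we prove (\ref{finite}). The main step is a deterministic lemma, which extracts a sparse sequence of points from any long path.

For $k\ge1$, let $2^{v(k)}$ be the largest power of two dividing $k$, and set $r_k=4^{v(k)}$. Note that $r_k\le k^2$. We call $(x_1,\dots,x_m)$ an {\it $m$-skeleton} if
\begin{equation}\label{skeleton}
|x_{k+1}-x_k|=r_k\;\mbox{ for }k<m,\qquad|x_j-x_i|\ge\tfrac18\,(j-i)^2\;\mbox{ for all }i,j.
\end{equation}

\begin{lemma}\label{lem:skeleton} $(d\ge2,\ m\ge1)$

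\smallskip\noindent
{\rm i)} There are at most $12^{dm}$ $m$-skeletons in $\IZ^d$ with a given first point.

\smallskip\noindent
{\rm ii)} Any $*$-path $\pi(0),\dots,\pi(T)$ with $|\pi(T)-\pi(0)|\ge m^3$ contains an $m$-skeleton with first point $\pi(0)$.
\end{lemma}

\begin{proof}
i) Given $x_k$, there are at most $(3r_k)^d=3^d\,4^{d\,v(k)}$ choices for $x_{k+1}$. It remains to note that $\sum_{k<m}v(k)\le\frac m2+\frac m4+\dots=m$.

ii) Set $t_1=0$, and define successively
\[
x_k=\pi(t_k),\qquad t_{k+1}=\max\{t\le T:|\pi(t)-x_k|\le r_k\}.
\]
The times $t_k$ are non-decreasing. For $k\le m$ we have $|x_k-x_1|\le\sum_{l<m}r_l<m^3$, so $t_k<T$. The distance to $x_k$ changes by at most one at each step of $\pi$, and it exceeds $r_k$ after time $t_{k+1}$. Therefore
\begin{equation}\label{noreturn}
|x_{k+1}-x_k|=r_k\quad\mbox{and}\quad|x_j-x_k|\ge r_k,\quad\mbox{for }k<j\le m.
\end{equation}
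Given $i<j\le m$, choose $k\in[i,j)$ for which $a=v(k)$ is largest. Both $k-2^a$ and $k+2^a$ are multiples of $2^{a+1}$, so neither lies in $[i,j)$. Hence
\[
k-2^a<i\le k<j\le k+2^a.
\]
Of the $2^a-1$ integers $l$ strictly between $k-2^a$ and $k$, exactly $2^{a-1-b}$ have $v(l)=b$, for each $0\le b<a$. Thus
\[
|x_k-x_i|\le\sum_{i\le l<k}r_l\le\sum_{0\le b<a}2^{a-1-b}\,4^b\le\tfrac12\,4^a.
\]
By (\ref{noreturn}), $|x_j-x_k|\ge4^a$. So $|x_j-x_i|\ge\frac12\,4^a\ge\frac18(j-i)^2$, since $j-i\le2^{a+1}$.
\end{proof}

\begin{theorem}\label{thm:large} $(d\ge3)$

\smallskip
One has $u_*<\infty$, and $\IP[{\rm Perc}(u)]=0$ for all $u>u_*$.
\end{theorem}

\begin{proof}
Let $K$ be the set of points of an $m$-skeleton, so that $|K|=m$. By (\ref{green}) and (\ref{skeleton}), for every $y\in K$,
\[
\sum_{x\in K}g(x,y)\le c_0\sum_{n\in\IZ}\big(1+n^2/8\big)^{2-d}=:c_1<\infty.
\]
So $\capa(K)\ge m/c_1$ by (\ref{capbound}). If the vacant component of the origin is infinite, then by Lemma \ref{lem:skeleton} ii) it contains an $m$-skeleton starting at $0$, for every $m$. Lemma \ref{lem:skeleton} i) and (\ref{law}) now give
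\begin{equation}\label{first}
\eta(u)\le\big(12^d\,e^{-u/c_1}\big)^m,\quad\mbox{for all }m\ge1.
\end{equation}
Hence $u_*\le c_1\,d\log12$. The second claim follows from Corollary \ref{cor:01}.
\end{proof}

\section{Percolation at small $u$}

We turn to (\ref{positive}). The main step is a bound on the interaction of two random oriented paths.

Let $S$ and $S'$ be independent walks started at $0$, whose steps are independent and uniform on $\{\be_1,\dots,\be_d\}$. We write $P$ and $E$ for their joint law and expectation, and set
\begin{equation}\label{defJ}
J=\sum_{i,j\ge0}g(S_i,S'_j).
\end{equation}

\begin{lemma}\label{lem:exp} $(d\ge6)$

\smallskip
There is $\lambda>0$ such that $E[e^{\lambda J}]\le2$.
\end{lemma}

\begin{proof}
The difference $D_i=S_i-S'_i$ is a random walk on the $(d-1)$-dimensional lattice $\IH$ of points whose coordinates sum to zero. The coordinates of $S_i-S'_j$ sum to $i-j$, so $|i-j|\le d\,|S_i-S'_j|$. Also $|D_i|\le|S_i-S'_j|+|i-j|$. Hence $|D_i|+|i-j|\le(2d+1)\,|S_i-S'_j|$, and (\ref{green}) gives
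\begin{equation}\label{additive}
J\le c\sum_{i\ge0}\sum_{n\in\IZ}(1+|D_i|+|n|)^{2-d}\le c_2\sum_{i\ge0}f(D_i),
\end{equation}
where $f(z)=(1+|z|)^{3-d}$.

Since $2(d-3)>d-1$, the function $f^2$ is summable over $\IH$. The multinomial probability $P[S_i=y]$ is largest when the coordinates of $y$ differ from each other by at most one. By Stirling's formula it is thus at most $c\,(1+i)^{-(d-1)/2}$. Conditioning on $S'$ gives the same bound for $P[D_i=y]$. Therefore, for every $z\in\IH$,
\begin{equation}\label{mean}
\sum_{i\ge0}E[f(z+D_i)]\le\sum_{i\ge0}E[f(z+D_i)^2]^{1/2}\le c\sum_{i\ge0}(1+i)^{-(d-1)/4}=:c_3,
\end{equation}
and $c_3$ is finite because $d\ge6$.

We now use Khas'minskii's argument. For $k\ge1$,
\[
\frac1{k!}\,E\Big[\Big(\sum_{i\ge0}f(D_i)\Big)^k\Big]\le\sum_{0\le i_1\le\dots\le i_k}E[f(D_{i_1})\cdots f(D_{i_k})]\le c_3^k.
\]
In the last step we summed over $i_k,\dots,i_1$ in this order, using the Markov property and (\ref{mean}) each time. With $\lambda=1/(2c_2c_3)$, (\ref{additive}) yields $E[e^{\lambda J}]\le\sum_{k\ge0}2^{-k}=2$.
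\end{proof}

\begin{theorem}\label{thm:small} $(d\ge6)$

\smallskip
One has $u_*>0$, and $\IP[{\rm Perc}(u)]=1$ for all $u<u_*$.
\end{theorem}

\begin{proof}
Let $u\le\lambda/2$. Denote by $\Gamma_n$ the collection of the $d^n$ possible values of the set $\{S_0,\dots,S_n\}$, and define
\[
Z_n=d^{-n}\sum_{\gamma\in\Gamma_n}e^{u\,\capa(\gamma)}\,1\{\gamma\subseteq\cV^u\}.
\]
By (\ref{law}), $\IE[Z_n]=1$. By (\ref{law}), (\ref{union}) and Lemma \ref{lem:exp},
\begin{equation}\label{second}
\IE[Z_n^2]=d^{-2n}\sum_{\gamma,\gamma'\in\Gamma_n}e^{u(\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma'))}\le E[e^{2uJ}]\le2.
\end{equation}
The Cauchy--Schwarz inequality gives $\IP[Z_n>0]\ge\frac12$. When $Z_n>0$, the vacant component of the origin has more than $n$ sites. Letting $n\to\infty$ we obtain $\eta(u)\ge\frac12$, so $u_*\ge\lambda/2$. The second claim follows from Corollary \ref{cor:01}.
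\end{proof}

\begin{remark}\rm ~

\smallskip\noindent
1) The events $\{Z_n>0\}$ decrease, and on their intersection there is an infinite vacant oriented path. Oriented percolation of $\cV^u$ in high dimension was obtained by renormalization in \cite{BT}.

\smallskip\noindent
2) Lemma \ref{lem:exp} fails for $d\le5$. Indeed, for $1\le i\le j\le i+\sqrt i$ one has $E[|S_i-S'_j|]\le c\sqrt i$. So (\ref{green}) and Jensen's inequality give $E[J]\ge c\sum_{i\ge1}i^{(3-d)/2}=\infty$. \hfill$\square$
\end{remark}

\section{A complement on low dimensions}

This section is not needed for (\ref{finite}) and (\ref{positive}). We show that Lemma \ref{lem:skeleton} also leads to the theorem of \cite{SS}. The probabilistic estimate, Lemma \ref{lem:bad}, is that of Section 5 of \cite{Ra}, with skeletons in place of trees and crosses in place of frames. The use of long segments goes back to \cite{SS}.

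We identify $\IZ^2$ with $\IZ\be_1+\IZ\be_2$. For an integer $L\ge2$, consider the cross
\[
F=\{t\be_1,\,t\be_2:\;t\in\IZ,\ |t|\le L\}.
\]
Clearly $\capa(F)\le4L+1$. Each point of $F$ has points of $F$ at all the distances $1,\dots,L$. So when $d=3$, (\ref{capbound}) and (\ref{green}) give $\capa(F)\le cL/\log L$. For every $d\ge3$ we thus have
\begin{equation}\label{cross}
L^{2-d}\,\capa(F)\longrightarrow0,\quad\mbox{as }L\to\infty.
\end{equation}
Call $x\in\IZ^2$ {\it good} if $Lx+F\subseteq\cV^u$, and {\it bad} otherwise. The crosses attached to nearest neighbors intersect. Hence $\cV^u$ percolates as soon as the good sites do.

\begin{lemma}\label{lem:bad} $(d\ge3,\ 0<\varepsilon<\frac12)$

\smallskip
There are $L$ and $u>0$ such that for all $m\ge1$ and every $5m$-skeleton in $\IZ^2$, the probability that all its points are bad is at most $(2e\varepsilon)^m$.
\end{lemma}

\begin{proof}
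Let $K_i=Lx_{5i}+F$ for $1\le i\le m$, and let $K$ be the union of these crosses. By (\ref{skeleton}), for $i\ne j$ the distance between $K_i$ and $K_j$ is at least $L(\frac{25}8(i-j)^2-2)\ge L(i-j)^2$. So by (\ref{last}) and (\ref{green}), for $y\in K_i$,
\[
P_y[H_{K\setminus K_i}<\infty]\le c_0\,\capa(F)\sum_{j\ne i}\big(L(i-j)^2\big)^{2-d}\le c\,L^{2-d}\,\capa(F).
\]
Using (\ref{cross}), fix $L$ so that the right-hand side is at most $\varepsilon$, and set $u=\varepsilon/\capa(F)$.

Let $N$ be the number of crosses $K_i$ visited by a walk started in $K$. The strong Markov property shows that $N\ge k$ with probability at most $\varepsilon^{k-1}$. For $s=1/(2\varepsilon)>1$, the mean of $s^N$ is thus at most $\sum_{k\ge1}s^k\varepsilon^{k-1}=1/\varepsilon$.

The set $\cI^u\cap K$ is the trace of a Poisson number of independent walks started in $K$, and this number has mean $u\,\capa(K)\le\varepsilon m$. If all points of the skeleton are bad, the values of $N$ for these walks add up to at least $m$. By the exponential Chebyshev inequality, this has probability at most $s^{-m}\exp\{\varepsilon m\cdot\varepsilon^{-1}\}=(2e\varepsilon)^m$.
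\end{proof}

\begin{theorem}\label{thm:low} $(d\ge3)$

\smallskip
One has $u_*>0$.
\end{theorem}

\begin{proof}
Choose $\varepsilon$ with $12^{10}\cdot2e\varepsilon=\frac12$, and take $L$ and $u$ from Lemma \ref{lem:bad}. By that lemma and Lemma \ref{lem:skeleton} in $\IZ^2$, the probability that some $*$-path of bad sites goes from a given site to distance $(5m)^3$ is at most $2^{-m}$. By the Borel--Cantelli lemma, almost surely there are only finitely many $n\ge1$ for which a $*$-path of bad sites starts at $n\be_1$ and reaches distance $n$ from it.

Suppose that all nearest neighbor components of good sites are finite. By planar duality (Chapter 2 of \cite{Ke}), every square $[-R,R]^2$ is then surrounded by a $*$-circuit of bad sites. Such a circuit joins a point $n\be_1$ with $n>R$ to the negative horizontal axis. Almost surely this is impossible for large $R$. Hence the good sites percolate almost surely, and $\eta(u)>0$ by Corollary \ref{cor:01}.
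\end{proof}

\end{document}
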